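\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathcal{G}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Non-Linearizable Automorphisms\\ of Closed Nowhere Flat Parabolic Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
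We construct smooth conformal, CR, projective and c-projective structures on closed manifolds that have non-zero harmonic curvature on an open dense subset and admit a flow of automorphisms that is not linearizable, even topologically, at a fixed point. In particular, the flow preserves no Weyl connection, and indeed no linear connection. Moreover, the examples are locally Ricci-flat, and the conformal and CR examples exist in all signatures $(p,q)$ with $p,q\geq 5$.

\medskip\noindent
\emph{Mathematics Subject Classification:} 53C18; 53B10; 53C15; 53C50; 32V05
\end{abstract}

\section{Introduction}

A recurring observation in the study of geometric structures of higher order is that curvature forces their automorphisms to behave like affine transformations. We are interested in the limits of this principle for parabolic geometries, see \cite[Chapter~3]{CS}. Let $(\ba\to M,\omega)$ be a regular normal parabolic geometry of type $(G,P)$, and let $G_0$ be a Levi factor of $P$. All manifolds and geometries are of class $C^\infty$, and a closed manifold is a compact manifold without boundary. The geometry is flat on an open subset if and only if its harmonic curvature $\kappa_H$ vanishes there. We call it \emph{nowhere flat} if $\kappa_H\neq 0$ holds on a dense subset of $M$.

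A parabolic geometry determines a class of linear connections, the Weyl connections, and its automorphisms permute them, see \cite[Chapter~5]{CS}. Many automorphisms of the flat model $G/P$ preserve none of these connections. This can sometimes be seen in an arbitrarily small neighbourhood of one fixed point.

\begin{Definition}\label{def-lin}
Let $f$ be a (local) diffeomorphism of $M$ with a fixed point $o$.
\begin{enumerate}\itemsep=0pt
\item The map $f$ is \emph{linearizable} at $o$ if it is linear in some coordinate system centred at $o$.
\item The map $f$ is \emph{topologically linearizable} at $o$ if its germ at $o$ is conjugate to the germ of a linear map at $0$ by a germ of a homeomorphism.
\end{enumerate}
A vector field is \emph{linearizable} at its zero if it is linear in some coordinate system centred there.
\end{Definition}

The generalized symmetries studied by Gregorovi\v{c} and Zalabov\'a in \cite{GZ} are linear in suitable normal coordinates. Their presence has strong consequences for all other automorphisms. Suppose that a connected projective or conformal manifold has, at each point, a local automorphism with normal coordinates $-{\rm id}$, and that $\kappa_H\neq0$ holds at one point. Then one Weyl connection is preserved by all local automorphisms, see \cite[Theorems~1.3 and~5.3]{GZ}, and therefore each of them is linearizable at each of its fixed points. It is natural to ask whether the curvature alone implies this conclusion, at least on closed manifolds. Two groups of results point in that direction.

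The first group is global and goes back to the conjecture of Lichnerowicz. The automorphisms of a closed non-flat Riemannian conformal manifold preserve a metric in the conformal class, see \cite{Fe,Ob}. The analogous statements hold for strictly pseudoconvex CR manifolds \cite{Sch} and for all regular parabolic geometries of real rank one \cite{Fr07}. There are similar theorems for projective vector fields of Riemannian metrics \cite{Mat} and for c-projective vector fields of K\"ahler metrics \cite{MR}. D'Ambra and Gromov asked in \cite{DG} about indefinite conformal structures. Frances constructed in \cite{Fr15} closed non-flat manifolds of all signatures $(p,q)$ with $p,q\geq2$ that carry a conformal flow preserving no metric in the conformal class. Related CR and locally conformally pseudo-K\"ahler examples can be found in \cite{CCM,CL}. However, these flows are induced by homotheties of a covering space. They still preserve a Weyl connection, although not one that comes from a global scale, and they are linearizable at their fixed points.

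The second group concerns non-linearizable fixed points. Nagano and Ochiai proved in \cite{NO} that a projective structure is flat near each point at which a non-trivial projective vector field vanishes to second order. Versions of this result for many other parabolic geometries are in \cite{CM13,MN}. Frances and Melnick showed in \cite{FM} that a conformal vector field of a real-analytic Lorentzian manifold is linearizable at each zero unless the manifold is conformally flat. They also treated smooth metrics of any signature under the assumption that the differential of the flow at the zero is bounded. In that case, the vector field is linearizable or there is a non-empty conformally flat open set. Ma proved in \cite{Ma} that a closed connected pseudo-Riemannian manifold is projectively flat if it admits a projective vector field with a non-linearizable zero. In the opposite direction, \v{C}ap and Melnick found in \cite{CM21} nowhere flat almost Grassmannian structures with a flow that has a fixed point of higher order, but these structures are local and only of class $C^1$.

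Our main result is that a non-linearizable fixed point forces no flatness on open sets, even if the geometry is smooth and the manifold is closed.

\begin{table}[ht]\centering
\caption{The types in Theorem~\ref{main}.}\label{tab-types}\vspace{1mm}
\begin{tabular}{|c|c|c|c|}
\hline
geometry & $\mathfrak g$ & range & Section\\
\hline\hline
projective, $\dim M=n$ & $\mathfrak{sl}(n+1,\R)$ & $n\geq7$ & \ref{sec-proj}\\
\hline
c-projective, $\dim_\C M=n$ & $\mathfrak{sl}(n+1,\C)$ & $n\geq7$ & \ref{sec-proj}\\
\hline
conformal, signature $(p,q)$ & $\mathfrak{so}(p+1,q+1)$ & $p,q\geq5$ & \ref{sec-conf}\\
\hline
CR, Levi signature $(p,q)$ & $\mathfrak{su}(p+1,q+1)$ & $p,q\geq5$ & \ref{sec-cr}\\
\hline
\end{tabular}
\end{table}

\begin{Theorem}\label{main}
For each type in Table~{\rm\ref{tab-types}}, there is a closed connected manifold $M$ with a smooth geometry of this type, an infinitesimal automorphism $X$ and a zero $o$ of $X$ such that:
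\begin{enumerate}\itemsep=0pt
\item[$1.$] The geometry is nowhere flat.
\item[$2.$] For each $t\neq0$, the automorphism $\Fl^X_t$ is not topologically linearizable at $o$.
\item[$3.$] The geometry is locally Ricci-flat, i.e., it is represented near each point by a connection, a metric or a contact form with vanishing Ricci tensor.
\end{enumerate}
Moreover, the c-projective examples are complex manifolds and the CR examples are real hypersurfaces in closed complex manifolds.
\end{Theorem}

Claim (2) together with Lemma~\ref{lem-aff} shows that the conjecture of Lichnerowicz cannot be saved in these dimensions and signatures by replacing scales with arbitrary Weyl structures.

\begin{Corollary}\label{cor-main}
For each type in Table~{\rm\ref{tab-types}}, there is a closed nowhere flat geometry with a flow of automorphisms such that no $\Fl^X_t$ with $t\neq0$ preserves a linear connection on $M$, or even a germ of a linear connection at $o$. In particular, the flow preserves no Weyl structure.
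\end{Corollary}

\begin{Remark}
The subgroup $P$ is a maximal parabolic subgroup in all four cases, so the examples are not correspondence spaces. Theorem~\ref{main} shows that the boundedness assumption cannot be omitted from the smooth theorem of \cite{FM}, and that the theorem of \cite{Ma} does not extend from Levi-Civita connections to arbitrary connections.
\end{Remark}

\begin{Remark}
Let us say what the theorem does not give. We do not claim that the bounds in Table~\ref{tab-types} are optimal, and we obtain nothing in Lorentzian signature. The examples are not real-analytic, because $\kappa_H$ vanishes to infinite order on a nowhere dense set containing $o$. Finally, the linear part of $X$ at $o$ is non-zero, and $X$ vanishes to second order only along an invariant submanifold.
\end{Remark}

Let us describe the construction. We start from a closed flat manifold, which is a quotient of an open subset of the flat model by $\Z^2$. The vector field $X$ is the sum of a semisimple part and a nilpotent part. The nilpotent part makes the zero $o$ non-linearizable. The semisimple part makes the model flow behave like a saddle near $o$, so that generic orbits stay away from $o$. As a consequence, $X$ has a smooth first integral that is positive on an open dense set and vanishes to infinite order on its complement. We use this function to deform the flat geometry. The deformation preserves the flow and creates curvature wherever the first integral is positive.

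The quotients by diagonal groups that we start from are known. They are the projective manifolds of Benoist \cite{Be}, and they are close to the complex manifolds of L\'opez de Medrano, Verjovsky and Meersseman \cite{LV,Me}. We describe them by the minimization argument of \cite{CKP,KN}. The idea of passing to a compact quotient by transformations that commute with the flow is taken from \cite{Fr15,CCM}, and our local metrics are of Walker type \cite{Wa}. What we add is a unipotent twist of the diagonal group, which produces the non-linearizable zero while keeping a smooth first integral.

{\bf Outline of the article.} In Section~\ref{sec2}, we give an obstruction to linearizability and a simple way to compute the harmonic curvature of our examples.

In Section~\ref{sec3}, we construct the closed quotients, the vector field and its first integral. This part is common to all four types.

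In Section~\ref{sec4}, we deform the flat geometries type by type and we prove Theorem~\ref{main}.

In Appendix~\ref{app}, we prove the fact about diagonal actions that is used in Section~\ref{sec3}.

\section{Automorphisms and curvature}\label{sec2}

This section contains the local tools that we need. Throughout the article, $\K$ is $\R$ or $\C$, the bar is trivial for $\K=\R$, and all flows are taken in real time.

\subsection{An obstruction to linearizability}

\begin{Lemma}\label{lem-aff}
If a local diffeomorphism $f$ fixes $o$ and preserves a germ of a linear connection at $o$, then $f$ is linearizable at $o$.
\end{Lemma}
\begin{proof}
The exponential map of the connection satisfies $f\circ\exp_o=\exp_o\circ\, T_of$ near $0$.
\end{proof}

Each Weyl structure induces a linear connection on $M$ in a natural way. Thus Lemma~\ref{lem-aff} applies to all automorphisms that preserve a Weyl structure, and Corollary~\ref{cor-main} follows from Theorem~\ref{main}.

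\begin{Lemma}\label{lem-top}
Let $f$ be a local diffeomorphism with a fixed point $o$. Suppose that each neighbourhood $U$ of $o$ contains a fixed point $o'\neq o$ which is a limit of points whose forward orbits stay in $U$ and converge to $o$. Then $f$ is not topologically linearizable at $o$.
\end{Lemma}
\begin{proof}
Suppose that a homeomorphism $\chi$ with $\chi(o)=0$ conjugates $f$ on $U$ to a linear map $L$. The set $E$ of vectors $\eta$ with $L^k\eta\to0$ for $k\to\infty$ is a linear subspace, and therefore it is closed. The assumption gives $\chi(o')\in E$. Since $L$ fixes $\chi(o')$, we get $\chi(o')=0$, which contradicts $o'\neq o$.
\end{proof}

\subsection{The harmonic curvature of Ricci-flat geometries}\label{sec-curv}

We use the following standard descriptions of $\kappa_H$ in the dimensions from Table~\ref{tab-types}.
\begin{itemize}\itemsep=0pt
\item For a projective or conformal structure, $\kappa_H$ is the Weyl tensor of any connection or metric in the class, see \cite[Section~4.1]{CS}. The same holds for a c-projective class of torsion-free complex connections on a complex manifold, see \cite{CEMN}.
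\item Let $\Phi$ be a real function on an open subset of $\C^n$ with non-degenerate complex Hessian, and let $\zeta$ be an additional complex coordinate. The hypersurface $2\re\zeta+\Phi=0$ has the Levi form $(\Phi_{a\bar b})$ for the contact form whose Reeb field is a constant multiple of $\partial/\partial\operatorname{Im}\zeta$. Its Webster curvature is the pullback of the curvature of the pseudo-K\"ahler metric $(\Phi_{a\bar b})$, and $\kappa_H$ is the trace-free part of this curvature, i.e., the Chern--Moser tensor, see \cite{We77,We78}.
\end{itemize}
In each case, $\kappa_H$ differs from the curvature tensor by a term that is linear in the Ricci tensor. Thus \emph{if the Ricci tensor vanishes, then $\kappa_H$ is the whole curvature tensor.}

We will obtain Ricci-flat metrics from the following well-known observation.

\begin{Lemma}\label{lem-null}
Let $g_0$ be a non-degenerate symmetric or Hermitian form on $\K^n$. Let $I$ be a set of linear coordinates whose differentials span a totally isotropic subspace for $g_0^{-1}$.
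\begin{enumerate}\itemsep=0pt
\item[$1.$] Let $\K=\R$ and let $h=\sum_{a,b\in I}h_{ab}\,d\xi^ad\xi^b$, where the functions $h_{ab}=h_{ba}$ depend only on the coordinates in $I$. Then $g=g_0+h$ is a Ricci-flat metric with the signature of $g_0$ and with the curvature
\begin{gather}\label{curv-real}
R_{abcd}=\tfrac12(\partial_b\partial_ch_{ad}+\partial_a\partial_dh_{bc}-\partial_a\partial_ch_{bd}-\partial_b\partial_dh_{ac}).
\end{gather}
\item[$2.$] Let $\K=\C$ and let $h$ be the complex Hessian of a real function $k$ that depends only on the coordinates in $I$ and their conjugates. Then $g=g_0+h$ is a Ricci-flat pseudo-K\"ahler metric with the signature of $g_0$ and with the curvature
\begin{gather}\label{curv-cx}
R_{a\bar bc\bar d}=-\partial_a\partial_{\bar b}\partial_c\partial_{\bar d}\,k.
\end{gather}
\end{enumerate}
\end{Lemma}
\begin{proof}
The isotropy implies $hg_0^{-1}h=0$. Thus $g_0+th$ has the inverse $g_0^{-1}-tg_0^{-1}hg_0^{-1}$ for all $t\in\R$, and its signature does not depend on $t$. The same formula shows that the components of $g^{-1}$ with both indices in $I$ vanish.

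A derivative of a component of $g$ vanishes unless all its indices belong to $I$. In the coordinate formula for the covariant curvature tensor, the terms that are quadratic in first derivatives of $g$ are contracted by $g^{-1}$, and so they vanish. The remaining terms are \eqref{curv-real} and \eqref{curv-cx}, respectively. Again, all indices of their non-zero components belong to $I$, so the contraction with $g^{-1}$ is zero.
\end{proof}

\section{Closed quotients with a non-linearizable flow}\label{sec3}

In this section, we work on one projective space that will contain covering spaces of all our examples.

\subsection{Four commuting vector fields}

Fix $m\geq0$. Let $V=\K^{12+m}$ have the coordinates
\begin{gather*}
x=(x_-,x_0,x_1,x_+),\qquad w=(u,u',v,v',z),\qquad y=(y_-,y_0,y_1,y_+),
\end{gather*}
where $z\in\K^m$. Let $D$, $J$ and $H$ be the diagonal linear vector fields on $V$ with the eigenvalues from Table~\ref{tab-w}, and let
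\begin{gather*}
N:=x_1\partial_{x_0}+u'\partial_u+v'\partial_v-y_0\partial_{y_1}.
\end{gather*}
The field $N$ only relates coordinates in the same column of the table, so the four fields commute. We use the same letters for the corresponding endomorphisms of $V$ and for the induced vector fields on $\PP(V)$.

\begin{table}[ht]\centering
\caption{Eigenvalues and weights.}\label{tab-w}\vspace{1mm}
\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
 & $x_-$ & $x_0,x_1$ & $x_+$ & $u,u'$ & $z$ & $v,v'$ & $y_-$ & $y_0,y_1$ & $y_+$\\
\hline\hline
$D$ & $-1$&$0$&$1$&$0$&$0$&$0$&$1$&$0$&$-1$\\
\hline
$J$ & $0$&$0$&$0$&$-1$&$0$&$1$&$0$&$0$&$0$\\
\hline
$H$ & $0$&$0$&$0$&$1$&$1$&$1$&$2$&$2$&$2$\\
\hline\hline
$\mu$ & $(-1,0)$&$(0,0)$&$(1,0)$&$(-1,1)$&$(0,1)$&$(1,1)$&$(1,2)$&$(0,2)$&$(-1,2)$\\
\hline
\end{tabular}
\end{table}

The last row contains the weights $\mu=(\mu_1,\mu_2)$ of the diagonal action
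\begin{gather*}
T(a):=\exp\big(a_1(D+J)+a_2H\big),\qquad a=(a_1,a_2)\in\R^2.
\end{gather*}
For $\xi\in V$, let $\operatorname{supp}\xi$ be the set of those weights for which $\xi$ has a non-zero component in the weight space. We put
\begin{gather*}
c:=\big(\tfrac1{20},\tfrac15\big),\qquad \Omega:=\{[\xi]\in\PP(V)\colon c\in\operatorname{conv}(\operatorname{supp}\xi)\}.
\end{gather*}
Let $\tilde o\in\PP(V)$ be the point with $x_0=u=v=1$ and with all other coordinates equal to zero.

\begin{Lemma}\label{lem-omega}
The following claims hold.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The point $c$ lies on no segment between two weights.
\item[$2.$] The set $\Omega$ is open, contains $\tilde o$ and is preserved by the flows of $D$, $J$, $H$ and $N$.
\item[$3.$] At each point of $\Omega$, we have $x_-x_+\neq0$ or $(x_0,x_1)\neq(0,0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A segment between two weights meets the line $\mu_2=\frac15$ only if exactly one of its endpoints satisfies $\mu_2=0$. If this endpoint is $(0,0)$, then the intersection has $\mu_1\in\{0,\pm\frac1{10},\pm\frac15\}$. If it is $(\pm1,0)$, then the intersection has $|\mu_1|\geq\frac35$. This proves Claim (1).

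A small perturbation of $\xi$ can only enlarge its support, so $\Omega$ is open. The four flows act by invertible maps on each weight space, and so they preserve supports. The support of $\tilde o$ consists of $(0,0)$, $(-1,1)$ and $(1,1)$, and this triangle contains $c$. This proves Claim (2).

If $x_0=x_1=x_+=0$, then all weights in the support satisfy $1+\mu_1\leq2\mu_2$. If $x_0=x_1=x_-=0$, then they all satisfy $1-\mu_1\leq2\mu_2$. The point $c$ satisfies neither inequality, and Claim (3) follows.
\end{proof}

In particular, $\Omega$ is covered by the four affine charts $x_j=1$ for $j\in\{-,0,1,+\}$.

\subsection{The twisted action}

For $\ve>0$, we define
\begin{gather*}
X:=D+\ve N,\qquad \rho(a):=T(a)\exp(\ve a_1N)=\exp(a_1X)\exp(a_1J+a_2H),\qquad \Gamma:=\rho\big(\Z^2\big).
\end{gather*}

\begin{Proposition}\label{prop-quot}
If $\ve$ is sufficiently small, then $\Gamma\cong\Z^2$ acts on $\Omega$ freely, properly discontinuously and cocompactly.
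\end{Proposition}
\begin{proof}
By Lemma~\ref{lem-omega}(1) and Lemma~\ref{lem-KN}, there is a smooth proper map $\lambda\colon\Omega\to\R^2$ such that $\lambda(T(a)\xi)=\lambda(\xi)+a$. Since $N$ commutes with $T$, the function $d\lambda(N)$ is $T$-invariant. Each orbit of $T$ meets the compact set $\lambda^{-1}(0)$, so $d\lambda(N)$ is bounded. We choose $\ve$ such that $\ve|d\lambda(N)|\leq\frac12$ holds on $\Omega$. Integration along the flow of $N$ gives
\begin{gather}\label{coarse}
|\lambda(\rho(a)\xi)-\lambda(\xi)-a|\leq\tfrac12|a|
\end{gather}
for all $\xi\in\Omega$ and $a\in\R^2$. Thus $|\lambda(\rho(a)\xi)-\lambda(\xi)|\geq\frac12|a|$, and the action is free and properly discontinuous.

For $\xi\in\Omega$, choose $a\in\Z^2$ such that $|\lambda(\xi)+a|\leq1$. Then \eqref{coarse} implies
\begin{gather*}
|\lambda(\rho(a)\xi)|\leq1+\tfrac12|a|\leq\tfrac32+\tfrac12|\lambda(\xi)|.
\end{gather*}
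Repeating this step, we find that each orbit of $\Gamma$ meets the compact set $\{|\lambda|\leq4\}$.
\end{proof}

We fix such an $\ve$ from now on. The field $X$ commutes with $\Gamma$, so it descends to the closed manifold $\Omega/\Gamma$.

\subsection{The zero of the vector field}

For small $\alpha,\beta\in\R$, let $\xi(\alpha,\beta)\in\Omega$ be the point with
\begin{gather}\label{surface}
x_0=1+\alpha,\qquad u=v=1,\qquad x_1=u'=v'=\beta
\end{gather}
and with all other coordinates equal to zero. These points form a surface $\Pi$ through $\tilde o=\xi(0,0)$.

\begin{Proposition}\label{prop-zero}
Let $\widetilde M\subset\Omega$ be a submanifold that is preserved by the flow of $X$ and contains $\Pi$. Then $X(\tilde o)=0$, and for each $t\neq0$, the restriction of $\Fl^X_t$ to $\widetilde M$ is not topologically linearizable at $\tilde o$.
\end{Proposition}
\begin{proof}
The endomorphism $D$ vanishes on the coordinate subspace that appears in \eqref{surface}. Thus $\exp(tX)$ adds $\ve\beta t$ to $x_0$, $u$ and $v$ and does not change the other coordinates. After rescaling, we get
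\begin{gather}\label{flow}
\Fl^X_t\big(\xi(\alpha,\beta)\big)=\xi\left(\frac{\alpha}{1+\ve\beta t},\frac{\beta}{1+\ve\beta t}\right)\qquad\text{for }\beta t\geq0.
\end{gather}
So all points $\xi(\alpha,0)$ are fixed. Fix $t\neq0$ and a neighbourhood $U$ of $\tilde o$. If $\alpha$, $\beta$ are small and $\beta t>0$, then \eqref{flow} shows that the forward orbit of $\xi(\alpha,\beta)$ under $\Fl^X_t$ stays in $U$ and converges to $\tilde o$. For fixed $\alpha\neq0$ and $\beta\to0$, these points converge to the fixed point $\xi(\alpha,0)\neq\tilde o$. Thus Lemma~\ref{lem-top} applies.
\end{proof}

\subsection{A smooth first integral}

On the set $\Omega^\circ:=\{x_-x_+\neq0\}\subset\Omega$, we define
\begin{gather*}
s:=\frac12\log\left|\frac{x_+}{x_-}\right|,\qquad
\psi:=\frac{|x_0-\ve sx_1|^2+|x_1|^2}{|x_-x_+|},\qquad
\varphi:=e^{-\psi},\qquad
\sigma:=\frac{dx_+}{x_+}-\frac{dx_-}{x_-}.
\end{gather*}
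The three functions are homogeneous of degree zero, and $\sigma$ is the logarithmic differential of $x_+/x_-$. So they are all well defined on $\Omega^\circ$, and the $\K$-valued $1$-form $\sigma$ vanishes nowhere. In each chart $x_j=1$, they involve only the remaining three coordinates $x_i$.

\begin{Proposition}\label{prop-phi}
The function $\varphi$ and the form $\sigma$ are preserved by the flows of $X$, $J$ and $H$, and thus by $\Gamma$. The extensions of $\varphi$ and $\varphi\,\sigma\otimes\sigma$ by zero are smooth on $\Omega$ and vanish to infinite order on $\Omega\setminus\Omega^\circ$.
\end{Proposition}
\begin{proof}
The flows of $J$ and $H$ do not change $x$. The flow of $X$ acts by
\begin{gather*}
(x_-,x_0,x_1,x_+)\mapsto\big(e^{-t}x_-,\,x_0+\ve tx_1,\,x_1,\,e^tx_+\big).
\end{gather*}
It maps $s$ to $s+t$, and so it preserves $x_0-\ve sx_1$, $x_1$, $x_-x_+$ and $\sigma$. This gives the first claim.

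By Lemma~\ref{lem-omega}(3), each point of $\Omega\setminus\Omega^\circ$ lies in the chart $x_0=1$ or in the chart $x_1=1$. We work in a bounded neighbourhood of the point in this chart and we put $r:=|x_-x_+|$. There is a constant $C$ such that $r/C\leq|x_\pm|\leq C$, and therefore $|s|=O(|\log r|)$ for $r\to0$. Further,
\begin{gather*}
1\leq\max(|x_0|,|x_1|)\leq(1+\ve|s|)\big(|x_0-\ve sx_1|^2+|x_1|^2\big)^{1/2}.
\end{gather*}
Thus $\psi\geq r^{-1}(1+\ve|s|)^{-2}\geq r^{-1/2}$ holds for small $r>0$.

On the other hand, $|x_\pm|^{-1}\leq C/r$ implies that each derivative of $\psi$ or of a coefficient of $\sigma$ is $O(r^{-k})$ for some $k$. So each derivative of $\varphi$ or of a coefficient of $\varphi\,\sigma\otimes\sigma$ is $O\big(r^{-k}\exp(-r^{-1/2})\big)$ for some $k$, and in particular it is $O(r^2)$. Since $r$ is bounded by a multiple of the distance from $\{r=0\}$, the extension of each such derivative by zero is differentiable along $\{r=0\}$ with zero differential. The second claim follows by induction on the order.
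\end{proof}

\section{Nowhere flat geometries of distinguished types}\label{sec4}

For each type in Table~\ref{tab-types}, we now construct a submanifold $\widetilde M\subset\Omega$ and a geometry on it with the following properties.
\begin{enumerate}\itemsep=0pt
\item[(A)] The submanifold $\widetilde M$ is a closed subset of $\Omega$ and contains $\Pi$.
\item[(B)] The flows of $X$, $J$ and $H$ preserve $\widetilde M$ and the geometry.
\item[(C)] The geometry is locally Ricci-flat.
\item[(D)] The set $\widetilde M\cap\Omega^\circ$ is dense in $\widetilde M$, and $\kappa_H\neq0$ holds at each of its points.
\end{enumerate}
In all cases, the functions $x_i$ with $i\neq j$ are part of a coordinate system on $\widetilde M$ in the chart $x_j=1$. This gives the density in (D), and we will not mention it again.

\subsection{Projective and c-projective geometries}\label{sec-proj}

We take $\K=\R$ for projective geometries and $\K=\C$ for c-projective geometries. Let
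\begin{gather*}
\widetilde M:=\Omega\cap\{y=0\}.
\end{gather*}
This is an open subset of $\K\PP^{7+m}$, and it satisfies (A). Let $Y$ be the vector field on $\widetilde M$ induced by the linear field $u'\partial_u$. It commutes with $D$, $J$, $H$ and $N$. By Proposition~\ref{prop-phi}, the formula
\begin{gather*}
S(\eta_1,\eta_2):=\varphi\,\sigma(\eta_1)\sigma(\eta_2)\,Y
\end{gather*}
defines a smooth symmetric $\K$-bilinear tensor field on $\widetilde M$. We add $S$ to all connections in the flat projective or c-projective class.

\begin{Proposition}\label{prop-proj}
The resulting geometry satisfies {\rm(B)}, {\rm(C)} and {\rm(D)}.
\end{Proposition}
\begin{proof}
The three flows preserve the flat class and the tensor $S$, so (B) holds.

In the chart $x_j=1$, the new class contains the torsion-free connection $\partial+S$, where $\partial$ is the flat connection of the chart. Here $Y=u'\partial_u$. Since $\sigma(Y)=0$, the terms of the curvature that are quadratic in $S$ vanish, and
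\begin{gather*}
R(\eta_1,\eta_2)\eta_3=(\partial_{\eta_1}S)(\eta_2,\eta_3)-(\partial_{\eta_2}S)(\eta_1,\eta_3).
\end{gather*}
This tensor has values in $\K\partial_u$. It vanishes if one of the arguments lies in $\K\partial_u$, because $\sigma(\partial_u)=0$ and the coefficients of $S$ depend only on $x$ and $u'$. Therefore all traces of $R$ vanish. This gives (C), and $\kappa_H=R$ according to Section~\ref{sec-curv}.

If $\eta$ is a vector in the $x$-directions, then
\begin{gather*}
R(\partial_{u'},\eta)\eta=\varphi\,\sigma(\eta)^2\,\partial_u.
\end{gather*}
At each point of $\Omega^\circ$, this is non-zero for some $\eta$. Thus (D) holds.
\end{proof}

\subsection{Conformal geometries}\label{sec-conf}

Let $p,q\geq5$ and $m=p+q-10$. Choose a quadratic or Hermitian form $Q_0$ of signature $(p-5,q-5)$ on $\K^m$ and put
\begin{gather}\label{form}
Q:=2\re\Big(\sum_{i}x_i\bar y_i+u\bar v'-u'\bar v\Big)+Q_0(z),
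\end{gather}
where $i$ runs over $\{-,0,1,+\}$. The form $Q$ has signature $(p+1,q+1)$. Table~\ref{tab-w} shows that the flows of $D$ and $J$ preserve $Q$, and that $\exp(tH)$ multiplies it by $e^{2t}$. The flow of $N$ preserves $Q$, too, because it preserves both $x_0\bar y_0+x_1\bar y_1$ and $u\bar v'-u'\bar v$. The monomial $u'\bar v'$ transforms in the same way as $Q$ under all four flows.

In this subsection, we take $\K=\R$ and
\begin{gather*}
\widetilde M:=\Omega\cap\{Q=0\}.
\end{gather*}
Since $Q$ vanishes on \eqref{surface}, property (A) holds. On the null cone over $\widetilde M$, we consider the smooth symmetric tensor field
\begin{gather*}
\mathbf g:=Q(d\xi)+u'v'\,\varphi\,\sigma\otimes\sigma.
\end{gather*}
It is homogeneous of degree two and the Euler field lies in its kernel. Therefore its pullbacks by two local sections of the cone differ by the square of the ratio of the sections.

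\begin{Proposition}\label{prop-conf}
The tensor $\mathbf g$ defines a conformal structure of signature $(p,q)$ on $\widetilde M$ that satisfies {\rm(B)}, {\rm(C)} and {\rm(D)}.
\end{Proposition}
\begin{proof}
On the section $x_j=1$, the equation $Q=0$ determines $y_j$. In the remaining coordinates, the pullback of $\mathbf g$ is $g=g_0+h$, where
\begin{gather*}
g_0=2\sum_{i\neq j}dx_i\,dy_i+2\,du\,dv'-2\,du'dv+Q_0(dz),\qquad h=u'v'\,\varphi\,\sigma\otimes\sigma.
\end{gather*}
The form $g_0$ has signature $(p,q)$, and Lemma~\ref{lem-null}(1) applies with
\begin{gather}\label{setI}
I=\{x_i\colon i\neq j\}\cup\{u',v'\}.
\end{gather}
So $g$ is a Ricci-flat metric of signature $(p,q)$, and $\kappa_H=R$. For a vector $\eta$ in the $x$-directions, the formula \eqref{curv-real} gives
\begin{gather*}
R(\partial_{u'},\eta,\partial_{v'},\eta)=-\tfrac12\varphi\,\sigma(\eta)^2.
\end{gather*}
This proves (C) and (D). By Proposition~\ref{prop-phi}, the flows of $X$ and $J$ preserve $\mathbf g$, and $\exp(tH)$ multiplies it by $e^{2t}$. This proves (B).
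\end{proof}

\begin{Example}
In signature $(5,5)$, the chart $x_0=1$ contains $\tilde o$ as the point $u=v=1$, and the Ricci-flat metric in this chart is
\begin{gather*}
g=2(dx_-dy_-+dx_1dy_1+dx_+dy_++du\,dv'-du'dv)\\
\qquad{}+u'v'\exp\left(-\frac{(1-\ve sx_1)^2+x_1^2}{|x_-x_+|}\right)\left(\frac{dx_+}{x_+}-\frac{dx_-}{x_-}\right)^2.
\end{gather*}
Its Weyl tensor vanishes precisely on the two hyperplanes $x_-=0$ and $x_+=0$.
\end{Example}

\subsection{CR geometries}\label{sec-cr}

We take $\K=\C$ and the Hermitian form \eqref{form}. This time we deform the submanifold itself and put
\begin{gather*}
\widetilde M:=\{[\xi]\in\Omega\colon Q+2\varphi\re(u'\bar v')=0\}.
\end{gather*}
The defining function is smooth and homogeneous of bidegree $(1,1)$. Both $Q$ and $\varphi$ vanish on $\Pi$, so $\widetilde M$ is a closed subset of $\Omega$ containing $\Pi$.

\begin{Proposition}\label{prop-cr}
The set $\widetilde M$ is a smooth real hypersurface of Levi signature $(p,q)$, and its CR structure satisfies {\rm(B)}, {\rm(C)} and {\rm(D)}.
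\end{Proposition}
\begin{proof}
The flows of $X$, $J$ and $H$ consist of biholomorphisms of $\Omega$ and multiply the defining function by positive constants. This gives (B).

In the chart $x_j=1$, the defining equation is $2\re y_j+\Phi_0+k=0$, where
\begin{gather*}
\Phi_0=2\re\Big(\sum_{i\neq j}x_i\bar y_i+u\bar v'-u'\bar v\Big)+Q_0(z),\qquad k=\varphi\cdot(u'\bar v'+\bar u'v').
\end{gather*}
Neither function depends on $y_j$, so $\widetilde M$ is a smooth hypersurface of the form considered in Section~\ref{sec-curv}. The Hermitian form $\Phi_0$ has signature $(p,q)$, and Lemma~\ref{lem-null}(2) applies with the set \eqref{setI}. Thus the Levi form has signature $(p,q)$, the Webster--Ricci tensor vanishes, and $\kappa_H$ is given by \eqref{curv-cx}. In particular,
\begin{gather*}
R_{x_i\bar x_lu'\bar v'}=-\partial_{x_i}\partial_{\bar x_l}\varphi.
\end{gather*}

It remains to show that $\partial\bar\partial\varphi\neq0$ holds on $\Omega^\circ$. We use the chart $x_+=1$ and we fix $x_-\neq0$. Then $s$ is constant and $\varphi=\exp(-|\zeta|^2)$, where
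\begin{gather*}
\zeta=|x_-|^{-1/2}(x_0-\ve sx_1,\,x_1)
\end{gather*}
are complex linear coordinates on the $(x_0,x_1)$-plane. The complex Hessian in these coordinates is $\varphi\cdot(\bar\zeta_a\zeta_b-\delta_{ab})$. It is non-zero, because the $2\times2$ matrix $(\bar\zeta_a\zeta_b)$ has rank at most one.
\end{proof}

\subsection{The closed examples}

\begin{proof}[Proof of Theorem~\ref{main}]
For the given type, let $\widetilde M$ be the geometry from Proposition~\ref{prop-proj} with $m=n-7$, or from Proposition~\ref{prop-conf} or~\ref{prop-cr}. By (B), the group $\Gamma$ acts on $\widetilde M$ by automorphisms that commute with the flow of $X$. By (A) and Proposition~\ref{prop-quot}, the quotient $\widetilde M/\Gamma$ is a closed manifold, and it inherits the geometry and the infinitesimal automorphism $X$. Let $o$ be the image of $\tilde o$ and let $M$ be the connected component of $o$.

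Claims (1) and (3) follow from (D) and (C), respectively. The covering map identifies the germ of $\Fl^X_t$ at $\tilde o$ with its germ at $o$, so Claim (2) follows from Proposition~\ref{prop-zero}. For $\K=\C$, the group $\Gamma$ acts by biholomorphisms. Thus $M$ is a complex manifold in the c-projective case, and it is a real hypersurface in the closed complex manifold $\Omega/\Gamma$ in the CR case.
\end{proof}

\begin{Remark}
The flows of $X$, $J$ and $H$ multiply the coordinate $x_+$ by constants. Therefore the Ricci-flat connection from the chart $x_+=1$ descends to an $X$-invariant connection on the open dense set $\{\kappa_H\neq0\}\subset M$. By Corollary~\ref{cor-main}, neither this nor any other invariant connection on that set extends across $o$. For the locally symmetric geometries of \cite[Theorem~5.3]{GZ}, this cannot happen, because the symmetries imply local homogeneity and thus exclude zeros of $\kappa_H$.
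\end{Remark}

\appendix

\section{A cross-section for diagonal actions}\label{app}

The following lemma is a standard form of the argument from \cite{CKP,KN}. We include the proof to keep the article self-contained.

\begin{Lemma}\label{lem-KN}
Let $\R^2$ act on $\K^d$ by $(T(a)\xi)_i=e^{\langle\mu^i,a\rangle}\xi_i$ with $\mu^i\in\R^2$. Suppose that $c\in\R^2$ lies on none of the segments $[\mu^i,\mu^l]$, and let $\Omega\subset\PP(\K^d)$ be the open set of all $[\xi]$ such that $c\in\operatorname{conv}\{\mu^i\colon\xi_i\neq0\}$. Then there is a smooth proper map $\lambda\colon\Omega\to\R^2$ satisfying
\begin{gather*}
\lambda(T(a)[\xi])=\lambda([\xi])+a.
\end{gather*}
\end{Lemma}
\begin{proof}
Let $[\xi]\in\Omega$. Since $c$ lies on none of the segments, it is an interior point of the polygon $\operatorname{conv}\{\mu^i\colon\xi_i\neq0\}$. Therefore the function
\begin{gather*}
F_\xi(b):=\sum_i|\xi_i|^2e^{-2\langle\mu^i-c,\,b\rangle},\qquad b\in\R^2,
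\end{gather*}
has a positive definite Hessian and tends to infinity for $|b|\to\infty$. Let $\lambda([\xi])$ be its unique critical point. It does not depend on the representative $\xi$, and it is smooth by the implicit function theorem. The equivariance follows from
\begin{gather*}
F_{T(a)\xi}(b)=e^{2\langle c,a\rangle}F_\xi(b-a).
\end{gather*}

The equation $\sum_i|\xi_i|^2(\mu^i-c)=0$ defines a compact subset $\Sigma$ of $\PP(\K^d)$. This equation expresses $c$ as a convex combination of the weights of $\xi$, so $\Sigma\subset\Omega$, and thus $\Sigma=\lambda^{-1}(0)$. For a compact set $K\subset\R^2$, the preimage $\lambda^{-1}(K)=T(K)\Sigma$ is therefore compact.
\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Be}
Benoist Y., Nilvari\'et\'es projectives, \textit{Comment. Math. Helv.} \textbf{69} (1994), 447--473.

\bibitem{CEMN}
Calderbank D.M.J., Eastwood M.G., Matveev V.S., Neusser K., C-projective geometry, \textit{Mem. Amer. Math. Soc.} \textbf{267} (2020), no.~1299.

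\bibitem{CKP}
Camacho C., Kuiper N.H., Palis J., The topology of holomorphic flows with singularity, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{48} (1978), 5--38.

\bibitem{CM13}
\v{C}ap A., Melnick K., Essential Killing fields of parabolic geometries, \textit{Indiana Univ. Math.~J.} \textbf{62} (2013), 1917--1953.

\bibitem{CM21}
\v{C}ap A., Melnick K., $C^1$ deformations of almost-Grassmannian structures with strongly essential symmetry, \textit{Transform. Groups} \textbf{26} (2021), 1169--1187.

\bibitem{CS}
\v{C}ap A., Slov\'ak J., Parabolic geometries.~I. Background and general theory, \textit{Mathematical Surveys and Monographs}, Vol.~154, Amer. Math. Soc., Providence, RI, 2009.

\bibitem{CCM}
Case J.S., Curry S.N., Matveev V.S., On the Lichnerowicz conjecture for CR manifolds with mixed signature, \textit{C.~R.~Math. Acad. Sci. Paris} \textbf{356} (2018), 532--537.

\bibitem{CL}
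Cort\'es V., Leistner T., Compact locally conformally pseudo-K\"ahler manifolds with essential conformal transformations, arXiv:2309.11184.

\bibitem{DG}
D'Ambra G., Gromov M., Lectures on transformation groups: geometry and dynamics, in Surveys in Differential Geometry (Cambridge, MA, 1990), Lehigh University, Bethlehem, PA, 1991, 19--111.

\bibitem{Fe}
Ferrand J., Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes, \textit{M\'em. Acad. Roy. Belgique} \textbf{39} (1971), 1--44.

\bibitem{Fr07}
Frances C., Sur le groupe d'automorphismes des g\'eom\'etries paraboliques de rang~1, \textit{Ann. Sci. \'Ecole Norm. Sup.~(4)} \textbf{40} (2007), 741--764.

\bibitem{Fr15}
Frances C., About pseudo-Riemannian Lichnerowicz conjecture, \textit{Transform. Groups} \textbf{20} (2015), 1015--1022, arXiv:1211.0635.

\bibitem{FM}
Frances C., Melnick K., Formes normales pour les champs conformes pseudo-riemanniens, \textit{Bull. Soc. Math. France} \textbf{141} (2013), 377--421.

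\bibitem{GZ}
Gregorovi\v{c} J., Zalabov\'a L., Local generalized symmetries and locally symmetric parabolic geometries, \textit{SIGMA} \textbf{13} (2017), 032, arXiv:1607.01965.

\bibitem{KN}
Kempf G., Ness L., The length of vectors in representation spaces, in Algebraic Geometry (Copenhagen, 1978), \textit{Lecture Notes in Math.}, Vol.~732, Springer, Berlin, 1979, 233--243.

\bibitem{LV}
L\'opez de Medrano S., Verjovsky A., A new family of complex, compact, non-symplectic manifolds, \textit{Bol. Soc. Brasil. Mat.} \textbf{28} (1997), 253--269.

\bibitem{Ma}
Ma T., Geodesic rigidity of Levi-Civita connections admitting essential projective vector fields, arXiv:1705.00460.

\bibitem{Mat}
Matveev V.S., Proof of the projective Lichnerowicz--Obata conjecture, \textit{J.~Differential Geom.} \textbf{75} (2007), 459--502.

\bibitem{MR}
Matveev V.S., Rosemann S., Proof of the Yano--Obata conjecture for h-projective transformations, \textit{J.~Differential Geom.} \textbf{92} (2012), 221--261.

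\bibitem{Me}
Meersseman L., A new geometric construction of compact complex manifolds in any dimension, \textit{Math. Ann.} \textbf{317} (2000), 79--115.

\bibitem{MN}
Melnick K., Neusser K., Strongly essential flows on irreducible parabolic geometries, \textit{Trans. Amer. Math. Soc.} \textbf{368} (2016), 8079--8110, arXiv:1410.4647.

\bibitem{NO}
Nagano T., Ochiai T., On compact Riemannian manifolds admitting essential projective transformations, \textit{J.~Fac. Sci. Univ. Tokyo Sect.~IA Math.} \textbf{33} (1986), 233--246.

\bibitem{Ob}
Obata M., The conjectures on conformal transformations of Riemannian manifolds, \textit{J.~Differential Geom.} \textbf{6} (1971), 247--258.

\bibitem{Sch}
Schoen R., On the conformal and CR automorphism groups, \textit{Geom. Funct. Anal.} \textbf{5} (1995), 464--481.

\bibitem{Wa}
Walker A.G., Canonical form for a Riemannian space with a parallel field of null planes, \textit{Quart.~J. Math. Oxford Ser.~(2)} \textbf{1} (1950), 69--79.

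\bibitem{We77}
Webster S.M., On the pseudo-conformal geometry of a K\"ahler manifold, \textit{Math.~Z.} \textbf{157} (1977), 265--270.

\bibitem{We78}
Webster S.M., Pseudo-Hermitian structures on a real hypersurface, \textit{J.~Differential Geom.} \textbf{13} (1978), 25--41.

\end{thebibliography}

\end{document}
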